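\documentclass[aps,prb,preprint,showpacs]{revtex4-2}
\usepackage{amsmath,bm}
\begin{document}

\title{Transition Temperature for p-wave Pairing in a Two-Dimensional Fermi Gas beyond the Born Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The p-wave instability of a dilute two-dimensional Fermi gas is studied for a nonresonant short-range interaction of arbitrary strength. Beyond the Born approximation, the prefactor in $T_c$ depends on the p-wave effective range and on a three-body amplitude. Both are shown to drop out when $T_c$ is expressed through the Landau parameters $F=(F_1^s+F_1^a)/2$ and $\bar F=(F_1^s-F_1^a)/2$. The result is $T_c=(\gamma/\pi)\,\epsilon_F\exp[-1/F-8/3-(\bar F/F)^2]$, where $\ln\gamma$ is the Euler constant. It is asymptotically exact when the p-wave attraction is large compared with the square of the s-wave amplitude. In a fully polarized gas this condition is not needed, and $T_c/\epsilon_F$ is fixed by the effective mass alone. The implications for $^3$He films are discussed.
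\end{abstract}
\pacs{67.30.H-, 67.30.hr, 71.10.Ay}
\maketitle

Specific heat and susceptibility measurements on $^3$He monolayers on graphite \cite{Greywall,Lusher} show a 2D Fermi liquid whose interactions can be tuned over a wide range by changing the coverage. Such experiments yield Landau parameters rather than the interatomic potential. It is therefore natural to ask whether the Landau parameters determine the temperature at which the liquid pairs. For bulk $^3$He, Patton and Zaringhalam \cite{PZ} estimated $T_c$ in this way, using an approximate form of the scattering amplitude and leaving the prefactor undetermined.

In two dimensions, Chubukov and Sokol \cite{CS} found the prefactor for a gas with p-wave attraction by the method of Gor'kov and Melik-Barkhudarov \cite{GMB}. They used the Born approximation and neglected the s-wave amplitude. They also found that the Born parameter for $^3$He is not small, and left the calculation for that case open. It was later shown that s-wave repulsion by itself produces a p-wave attraction at third order \cite{Chubukov}, whose strength was computed numerically, with the prefactor unknown \cite{Efremov}. The prefactor is known for polarized dipoles, where the long-range tail dominates the scattering \cite{Levinsen}. Landau parameters have been calculated separately, to second order in s- and p-wave amplitudes \cite{ERZ,AM} and to third order in a contact interaction \cite{Kane}.

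Here we remove the Born approximation and include the s-wave amplitude. The prefactor then cannot be found from two-body scattering data, because three-body collisions contribute to it. We show, however, that all nonuniversal terms enter the pairing constant and the equal-spin Landau parameter in the same way. The difference between the two comes from a few diagrams, which we evaluate in closed form. This gives $T_c$, prefactor included, in terms of $F_1^s$ and $F_1^a$.

We first recall the low-density expansion \cite{EFT}. The interaction has range $r_0$ and is Galilean invariant, isotropic and invariant under spin rotations. We assume that there are no p-wave or three-body resonances and that the singlet channel is repulsive. We set $\hbar=2m=p_F=1$, so that $\epsilon_F=p_F^2/2m=1$, and multiply all vertices by the density of states per spin, $m/2\pi$. Then $G(p)=(i\omega-\xi_p)^{-1}$ with $\xi_p=p^2-1$, and a loop integral is $\int_p=\int d\omega\,d^2p/2\pi^2$. At relative momentum $\kappa$, the exact vacuum phase shifts obey
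\begin{equation}
-\frac{\pi}{2}\cot\delta_0=\frac{1}{U+2b\kappa^2+\dots}-\ln\kappa,\qquad
\frac{\pi}{2}\cot\delta_1=\frac{1}{a_0\kappa^2+a'\kappa^4+\dots}+\ln\kappa .
\label{phases}
\end{equation}
We define $a=a_0+a'\simeq(2/\pi)\tan\delta_1(p_F)$ and take $a>0$.

There are two small parameters, the s-wave gas parameter $g=U/2$ and $\eta=(p_Fr_0)^2$. For any strength of the potential, $a\sim\eta$, $b=O(\eta)$ and $a'=O(\eta^2)$. Powers of $\eta$ are understood up to logarithms. We neglect terms of order
\begin{equation}
{\cal R}=g^4+g^3\eta+g\eta^2+\eta^3 .
\end{equation}

For a collision $p_1p_2\to p_3p_4$, let $q^2=({\bf p}_1-{\bf p}_3)^2$ and $X=({\bf p}_1-{\bf p}_4)^2$. To order $\eta$, the antisymmetrized vertices which reproduce (\ref{phases}) are
\begin{equation}
\Gamma^{\uparrow\uparrow}=a_0(q^2-X),\qquad
\Gamma^{\uparrow\downarrow}=U+\alpha q^2+\beta X,
\label{vertices}
\end{equation}
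with $\alpha=(b+a_0)/2$ and $\beta=(b-a_0)/2$. We call the momentum-dependent parts gradient vertices. Inside loops $a_0$ may be replaced by $a$.

At order $\eta^2$, symmetry allows just two more local terms in $\Gamma^{\uparrow\uparrow}$:
\begin{equation}
\delta\Gamma^{\uparrow\uparrow}=\frac{a'}{4}(q^4-X^2)+d\,(q^2-X).
\label{local}
\end{equation}
The first is the effective range term. The second comes from three-body collisions. By antisymmetry, the leading $\uparrow\uparrow\downarrow$ contact vertex is proportional to the scalar product of the initial and final relative momenta of the $\uparrow$ pair, which is $(X-q^2)/4$. Closing the $\downarrow$ line gives a factor of the density, so $d=O(\eta^2)$. The $\uparrow\uparrow\uparrow$ vertex needs four gradients and first contributes at order $\eta^3$. A pair potential generates $d$ at third order in its strength. Thus $d$ is negligible in the Born limit, but in general it is as large as the $a^2$ terms which determine the prefactor.

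We need $\Gamma^{\uparrow\uparrow}$ in two configurations. Let ${\bf k}$ and ${\bf k}'$ lie on the Fermi surface at an angle $\theta$, and write $[f]_l=\int f(\theta)\cos l\theta\,d\theta/2\pi$. The first configuration is ${\bf k},-{\bf k}\to{\bf k}',-{\bf k}'$. The p-wave Cooper loop, less the vacuum loop already contained in $a$, is
\begin{equation}
L={\rm P}\!\int_{-1}^{\infty}d\xi\,(1+\xi)\,\frac{\tanh(\xi/2T)-1}{2\xi}=\ln\frac{2\gamma}{\pi eT},
\end{equation}
where $\ln\gamma\approx0.577$. The Cooper logarithms form a geometric series \cite{GMB,AGD}. With $Z$ the quasiparticle residue,
\begin{equation}
\frac{Z^2m^*}{2m}[\Gamma^{\uparrow\uparrow}]_1=-\frac{g_p}{1-g_pL},\qquad
T_c=\frac{2\gamma}{\pi e}\,\epsilon_F\,e^{-1/g_p}.
\label{gp}
\end{equation}
The pairing constant $g_p$ is therefore obtained by setting $L=0$ in the perturbation series.

The second configuration is ${\bf k},{\bf k}'\to{\bf k},{\bf k}'$ in the $\omega$-limit, where the momentum transfer tends to zero before the frequency transfer \cite{AGD}. It defines
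\begin{equation}
F=\frac{F_1^s+F_1^a}{2}=\frac{Z^2m^*}{m}[\Gamma^{\uparrow\uparrow}_\omega]_1,\qquad
\bar F=\frac{F_1^s-F_1^a}{2}=\frac{Z^2m^*}{m}[\Gamma^{\uparrow\downarrow}_\omega]_1 .
\end{equation}
In this normalization $m^*/m=1+F_1^s$.

The calculation rests on the following observation. \emph{Any contribution to $\Gamma^{\uparrow\uparrow}$ which on the Fermi surface has the form $V(q^2)-V(X)$ cancels in $g_p-F$.} Indeed, regard $V$ as a function of $\theta$ through $q^2=2-2\cos\theta$. The vertex is $V(\theta)-V(\pi-\theta)$ in the first configuration and ${\rm const}-V(\theta)$ in the second. Both $g_p$ and $F$ then receive $-[V]_1$.

This removes the equal-spin vertex (\ref{vertices}), together with its factor $Z^2m^*/m$, and both terms of (\ref{local}). It also removes any diagram in which the two scattered particles communicate only through a single $U$ vertex in a zero sound channel. Such a diagram is a product of a scalar function of ${\bf p}_1,{\bf p}_3$ and a scalar function of ${\bf p}_2,{\bf p}_4$, and each depends only on $q^2$.

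Consider now the one-loop diagrams. In the zero sound channel, a particle scatters from $k$ to $k'$ and changes the loop momentum from $p$ to $p'=p+k-k'$. We introduce
\begin{equation}
{\bf K}=\frac{{\bf k}+{\bf k}'}{2},\quad {\bf r}=\frac{{\bf p}+{\bf p}'}{2},\quad
{\bf P}={\bf r}+{\bf K},\quad {\bf Q}={\bf r}-{\bf K},\quad
M[f]=-\int_pG(p)G(p')f .
\end{equation}
Here $K^2=\cos^2(\theta/2)$, so $[K^2]_1=[K^4]_1=1/4$. The diagram equals $-M[\Gamma^{\uparrow\uparrow}\Gamma^{\uparrow\uparrow}+\Gamma^{\uparrow\downarrow}\Gamma^{\uparrow\downarrow}]$, and minus its first harmonic enters $g_p$ or $F$. At the first vertex $X=Q^2$. At the second, $X=P^2$ for pairing and $X=Q^2$ for the exchange term of the Landau function. The direct term of the Landau function vanishes in the $\omega$-limit.

Take the $x$ axis along ${\bf q}$, so that ${\bf K}$ is along $y$. For frequency-independent $f$ only the part even in $r_x$ contributes, and for that part
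\[
M[f]=\frac{1}{\pi q}\,{\rm P}\!\int_{|{\bf r}-{\bf q}/2|<1}\frac{f\,d^2r}{r_x}.
\]
Polynomial moments reduce to ${\rm P}\!\int_{-1}^1dv\sqrt{1-v^2}/(v+q/2)=\pi q/2$. We find
\begin{equation}
M[1]=1,\quad M[r_x^2]=\frac12,\quad M[r_y^2]=\frac{2K^2+1}{6},\quad M[r^4]=1+\frac{(1-K^2)^2}{5}.
\label{moments}
\end{equation}
Since $M[P^2]=M[Q^2]$, the two configurations differ only in the terms quadratic in $X$. Using $M[P^2Q^2-Q^4]=-8K^2M[r_y^2]$, we obtain
\begin{equation}
(g_p-F)_{\rm I}=-(a^2+\beta^2).
\label{one}
\end{equation}

The one-loop particle-particle diagram gives only $L$ in the pairing configuration. In the Landau configuration the total momentum is $2{\bf K}$ and the relative momentum is $\bm\kappa=({\bf k}-{\bf k}')/2$, with $\bm\kappa\perp{\bf K}$ and $\kappa^2=1-K^2$. The vacuum vertex is $-(8/\pi)\tan\delta_1(\kappa)$, and by (\ref{phases}) its loop part is $2a^2\kappa^4\ln\kappa^2$. Pauli blocking adds
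\[
\frac{8a^2}{\pi}\,{\rm P}\!\int_{|\bm\ell+{\bf K}|<1}d^2\ell\,\frac{(\bm\kappa\cdot\bm\ell)^2}{\ell^2-\kappa^2}.
\]
Let $\phi$ be the angle between $\bm\ell$ and ${\bf K}$. The upper limits $\ell_\pm$ in the directions $\phi$ and $\phi+\pi$ satisfy $\ell_+\ell_-=\kappa^2$ and $|\ell_+-\ell_-|=2K|\cos\phi|$. Combining these two directions in the radial integral gives
\[
\frac{2a^2\kappa^2}{\pi}\int_0^{2\pi}\!d\phi\,\sin^2\!\phi
\left(4K^2\cos^2\!\phi+2\kappa^2+\kappa^2\ln\frac{4K^2\cos^2\phi}{\kappa^2}\right)
=2a^2\kappa^2\left(1+\kappa^2\ln\frac{K^2}{\kappa^2}\right).
\]
The vacuum logarithm cancels, and the sum is $2a^2(\kappa^2+\kappa^4\ln K^2)$. At $K\to0$ it has the expected Cooper singularity. The series $\ln K^2=-2\ln2-2\sum_{n\ge1}(-1)^n\cos(n\theta)/n$ gives $[\kappa^4\ln K^2]_1=\frac7{12}+\frac12\ln2$. With $[\kappa^2]_1=-1/4$,
\begin{equation}
(g_p-F)_{\rm II}=-\left(\frac23+\ln2\right)a^2 .
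\label{two}
\end{equation}

We next turn to two loops, where we need the terms of order $g^3$ and $g^2\eta$. There are three types of diagrams. Self-energy insertions shift the chemical potential or rescale the constant $M[1]$, and do not affect the first harmonic. Chains of two bubbles vanish in the particle-particle channel, since $U$ does not act between equal spins. In the zero sound channel they cancel in $g_p-F$ by the observation above.

In the third type, one vertex, which we call the base, carries two external legs. Two lines join it to a one-loop subdiagram from another channel. If the base is $U$, the diagram again cancels in $g_p-F$. In particular, $g_p-F$ has no $g^3$ term. We are left with a gradient vertex as the base and a subdiagram of order $U^2$.

These diagrams become simple after a change of variables. For a bubble with momentum $P$ and frequency $\omega$, put
\begin{equation}
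z=\frac{P^2-i\omega}{2P}=\frac{w+w^{-1}}{2},\qquad s=\frac{w^{-1}-w}{2},\qquad w^2=t\sigma,\qquad \sigma=e^{i\psi},
\end{equation}
with $0<t<1$ and $|\psi|<\pi$. Direct substitution gives
\begin{equation}
\begin{gathered}
P^2=\frac{(1+t)^2|1+\sigma|^2}{4t},\qquad
Pz=\frac{(1+t)(1+\sigma)(1+t\sigma)}{4t\sigma},\qquad
\omega=\frac{1-t^2}{2t}\sin\psi,\\
\frac{dP\,d\omega}{4P}=|s|^2\,\frac{dt\,d\psi}{4t},\qquad
\frac{s^*}{s}=\frac{\sigma-t}{1-t\sigma}.
\end{gathered}
\label{map}
\end{equation}
If $\phi$ is now the angle between ${\bf P}$ and ${\bf k}$,
\begin{equation}
G(P-k)=-\frac{1}{2P(z-\cos\phi)}=-\frac{1}{2Ps}\sum_lw^{|l|}e^{il\phi}.
\label{G}
\end{equation}
We use the same variables for a bubble with momentum $Q$. In $G(Q+k)$ the sign of $\cos\phi$ is reversed.

The particle-hole bubble \cite{Stern} is
\begin{equation}
\chi(Q)=-\int_pG(p)G(p+Q)=\frac{w+w^*}{Q}=\frac{2t}{1+t}.
\end{equation}
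The particle-particle bubble is $\Pi(P)=\int_pG(p)G(P-p)$, less the real part of the vacuum loop at $\kappa=1$. With $x=P/2$, its vacuum part is $-\frac12\ln[(x-w)(w^{-1}-x)]$. Its Pauli blocking part, after the angular integration, is
\[
-2\int_0^1\frac{dv}{\sqrt{(2v-2+P^2-i\omega)^2-4vP^2}}=\ln\left(1-\frac wx\right).
\]
Adding the two,
\begin{equation}
\Pi=\frac12\ln\frac{16t\,[1+t+(1-3t)\sigma]}{(1+t)^2(1+\sigma)[3-t-(1+t)\sigma]}-\frac12\ln\left(1+\frac1\sigma\right).
\label{Pi}
\end{equation}
At $\omega=0$ and $P,Q<2$ these expressions reduce to $\chi=1$ and $\Pi=-\ln(P/2)$. What makes the variables useful is that $\chi$ does not depend on $\sigma$, while the first term of (\ref{Pi}) is analytic for $|\sigma|<1$.

If $f$ depends only on $(|{\bf P}|,\omega)$, or only on $(|{\bf Q}|,\omega)$, Eqs.~(\ref{map}) and (\ref{G}) give
\begin{equation}
\big[M[f]\big]_l=-\frac12\int_0^1dt\,t^{l-1}\int\frac{d\psi}{2\pi}\,\sigma^l\,\frac{\sigma-t}{1-t\sigma}\,f .
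\end{equation}
We need this for $f=R\chi$ and $f=R\Pi$, where either $R=1$ and $l\ge1$, or $R$ is the function $Pz$ of (\ref{map}) and $l\ge2$. In both cases the integral converges absolutely, and $\sigma^lR$ is a polynomial in $\sigma$ which vanishes at $\sigma=0$. Only the last term of (\ref{Pi}) then survives the $\psi$ integration. The average of $\sigma^n\ln(1+1/\sigma)$ is $-\int_0^1(-y)^n\,dy/y$, and hence
\begin{equation}
\big[M[R\chi]\big]_l=0,\qquad
\big[M[R\Pi]\big]_l=\frac{(-1)^l}{4}\int_0^1\!\!\int_0^1dt\,dy\,(ty)^{l-1}\frac{t+y}{1+ty}\,R\big|_{\sigma=-y}.
\label{master}
\end{equation}

Suppose first that both incoming legs, or both outgoing legs, are attached to the base. In the pairing configuration the first harmonic of the diagram is proportional to $J=\int_p({\bf k}'\cdot{\bf p})\,|G(p)|^2\chi(p-k')$. Put $p=k'+Q$. The angular average of $(1+Q\cos\phi)/|z+\cos\phi|^2$ is
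\[
-\frac{{\rm Im}\,[(1-Qz)/s]}{{\rm Im}\,z}=-\frac{1+t}{1-t}\,\frac{\cos\psi}{|s|^2},
\qquad\text{so that}\qquad
J=-\int\frac{dt\,d\psi}{2\pi}\,\frac{\cos\psi}{1-t}.
\]
The reflection $\psi\to\pi-\psi$ preserves $\omega$ and reverses the sign of the integrand. Thus $J$ vanishes at each frequency separately, and the thermal cutoff at small $\omega$ leaves no finite remainder.

In the Landau configuration the same diagram is proportional to
\[
\int_Q(\kappa^2+\bm\kappa\cdot{\bf Q})\,G(k+Q)\,G(k'-Q)\,\chi(Q).
\]
Terms in which a propagator is cancelled do not depend on $\theta$. Up to such terms, $\bm\kappa\cdot{\bf Q}=-Q^2/2$, whose average over $\psi$ is $-(1+t)^2/4t$. By (\ref{G}), the two propagators have harmonics $(-t)^{|l|}/(4Q^2|s|^2)$, and this denominator cancels against the measure. Since $\kappa^2=(1-\cos\theta)/2$, the first harmonic at each $t$ contains the factor
\[
-\frac t2-\frac{1+t^2}{4}+t\,\frac{(1+t)^2}{4t}=0 .
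\]
These diagrams therefore contribute neither to $g_p$ nor to $F$.

It remains to consider a base with one incoming and one outgoing leg. The subdiagram is $U^2\chi(Q)$ when the two connecting lines have spin up, and $U^2[\chi(Q)-\Pi(P)]$ when they have spin down. The $q^2$ terms of the base give a function of $q^2$ and cancel in $g_p-F$. The $X$ terms give
\[
-2U^2M[XS],\qquad S=\beta(\chi-\Pi)-a\chi,
\]
where the factor 2 counts the two positions of the base. As before, $X=P^2$ for pairing and $X=Q^2$ for the Landau exchange term, and $P^2-Q^2=4{\bf K}\cdot{\bf r}$. Now the direct Landau term also survives, with $X=({\bf p}-{\bf k}')^2$. Altogether,
\begin{equation}
(g_p-F)_{\rm III}=8U^2\big[M[{\bf K}\cdot{\bf r}\,S]\big]_1-2U^2M^\omega[{\bf k}\cdot{\bf p}\,S].
\label{III}
\end{equation}
Here $M^\omega[f]$ is the $\omega$-limit of $M[f]$. It equals $M[f]$ at $\theta\to0$ minus the Fermi surface average of $f$ \cite{AGD}.

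We now show that, for some constant $c$,
\begin{equation}
M[{\bf K}\cdot{\bf r}\,\chi]=M[{\bf K}\cdot{\bf r}\,\Pi]=cK^2 .
\label{identity}
\end{equation}
Up to terms which cancel a propagator, ${\bf K}\cdot{\bf r}$ equals $K^2-Qz$ in the variables of $\chi$, and $Pz-K^2$ in those of $\Pi$. By (\ref{master}), the first function in (\ref{identity}) has no harmonics with $l\ge2$. For the second function and $l\ge2$, multiplication by $K^2=(1+\cos\theta)/2$ amounts to inserting $-(1-ty)^2/4ty$ in (\ref{master}). The combination $Pz-K^2$ thus becomes
\[
\frac{(1-ty)(y-t)}{4ty},
\]
which is odd under $t\leftrightarrow y$ and integrates to zero. Both functions are therefore linear in $\cos\theta$. Both vanish at $K=0$, so both are proportional to $K^2$.

To compare the two constants, shift the momenta of all down-spin particles by a fixed vector. The self-energy of order $U^2$ of an up-spin particle does not change, since the shift is absorbed in the momentum of the closed loop. Differentiating its two down-spin propagators with respect to the shift gives $M[{\bf k}\cdot{\bf p}\,(\chi-\Pi)]=0$ at $\theta\to0$. This proves (\ref{identity}).

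On the Fermi surface $\chi=1$ and $-\Pi=\ln|\cos(\phi/2)|$, where $\phi$ is the angle between ${\bf k}$ and ${\bf p}$. The first harmonic of the logarithm is $1/2$. Hence $M^\omega[{\bf k}\cdot{\bf p}\,S]=-ac-\beta/2$. The first term of (\ref{III}) is $-2U^2ac$, so $c$ drops out:
\begin{equation}
(g_p-F)_{\rm III}=U^2\beta .
\label{three}
\end{equation}

We can now collect the results. The opposite-spin Landau function is $U+\beta X+U^2(\chi-\Pi)+\dots$, and so
\[
\bar F=-\beta+\frac{U^2}{2}+O(g^3,g\eta,\eta^2),\qquad F=a+O(g^3,g\eta,\eta^2).
\]
The term $U^2/2=2g^2$ is the known s-wave mass enhancement \cite{ERZ}. We see that the two-loop term (\ref{three}) is exactly what is needed to complete $-\beta^2$ in (\ref{one}) to $-\bar F^2$. The sum of (\ref{one}), (\ref{two}) and (\ref{three}) is
\begin{equation}
g_p=F-\left(\frac53+\ln2\right)F^2-\bar F^2+O({\cal R}).
\label{relation}
\end{equation}
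For $g^2\ll\eta\ll1$, substitution into (\ref{gp}) gives our main result,
\begin{equation}
T_c=\frac{\gamma}{\pi}\,\epsilon_F\,
\exp\left[-\frac83-\left(\frac{F_1^s-F_1^a}{F_1^s+F_1^a}\right)^{2}\right]
\exp\left(-\frac{2}{F_1^s+F_1^a}\right),
\label{main}
\end{equation}
with a relative error $O(g+\eta+g^4/\eta^2)$. Here $\epsilon_F$ contains the bare mass. The prefactor is at most $(\gamma/\pi)e^{-8/3}\epsilon_F\approx0.0394\,\epsilon_F$, so its smallness is not an artifact of the Born approximation.

In a fully polarized gas all diagrams with down-spin lines are absent. The term $\bar F^2$ and all terms containing $g$ disappear, and Galilean invariance gives $F=m^*/m-1$. For any nonresonant short-range interaction with attractive p-wave scattering,
\begin{equation}
T_c=\frac{\gamma}{\pi}\,e^{-8/3}\,\epsilon_F\,\exp\left(-\frac{m}{m^*-m}\right)\,[1+O(\eta)].
\label{polarized}
\end{equation}

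The same integrals give $g_p$ of the unpolarized gas in terms of scattering parameters. From (\ref{moments}), $M[Q^2]=(4K^2+2)/3$ and $M[P^2Q^2]=(8K^4+4K^2+18)/15$. The first harmonics of $q^2$, $q^4$, $M[Q^2]$, $q^2M[Q^2]$ and $M[P^2Q^2]$ are $-1$, $-4$, $1/3$, $-2/3$ and $1/5$. The one-loop zero sound diagrams thus add to $g_p$
\begin{equation}
-\frac43g(2a+b)-\frac{37}{12}a^2-\frac{21}{10}ab-\frac{77}{60}b^2 .
\label{zs}
\end{equation}
The factor $m^*/m=1+a-\beta$ adds $a(3a-b)/2$. At order $g^3$ the chains are constant, and the diagram with base $U$ adds $2U^3\big[M[\chi-\Pi]\big]_1$. By (\ref{master}) this is $(2\ln2-1)U^3$. Therefore
\begin{equation}
g_p=a+d+8(2\ln2-1)g^3-\frac43g(2a+b)-\frac{19}{12}a^2-\frac{13}{5}ab-\frac{77}{60}b^2+O(g^2\eta+{\cal R}).
\label{micro}
\end{equation}

The model of Ref.~\cite{CS} has $g=d=0$ and $b/a=1-4\zeta$, where $\zeta$ measures the spin dependence of the potential. Equations (\ref{gp}) and (\ref{zs}) then reproduce the factor $\exp(-\frac{112}{15}+\frac{56}{3}\zeta-\frac{308}{15}\zeta^2)$ found there. Equation (\ref{micro}) shows how that result is modified. The effective mass and three-body collisions change $T_c$ by the finite factors $e^{1+2\zeta}$ and $e^{d/a^2}$. The interference of s- and p-wave scattering shifts $\ln T_c$ by an amount of order $g/\eta$, which need not be small. All these effects are included in (\ref{main}).

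The $g^3$ term in (\ref{micro}) is the Kohn--Luttinger attraction of Ref.~\cite{Chubukov}. By (\ref{relation}) it is also the third-order part of $F$ for a contact interaction, a quantity treated in Ref.~\cite{Kane}, and we claim no priority for it. Our coefficient is $3.09$. The numerical value $6.1$ of Ref.~\cite{Efremov} is almost exactly twice as large. This suggests a difference in normalization, which we have not traced. A factor of two discrepancy with early low-density results was also reported in Ref.~\cite{Deng}. Equation (\ref{main}) does not depend on this coefficient.

We finally discuss the range of validity and the application to $^3$He. The condition $g^2\ll\eta$ requires a small s-wave amplitude but not a weak potential. It contains the case $g=0$ treated in Ref.~\cite{CS}. For a generic potential $g$ decreases only logarithmically with density, so in the unpolarized gas the condition fails at the lowest densities. There Eq.~(\ref{relation}) still gives the leading behavior $\ln(\epsilon_F/T_c)\simeq2/(F_1^s+F_1^a)$, but the prefactor requires higher orders in $g$, which we have not calculated. Throughout, $T_c$ is the temperature of the Cooper instability of the homogeneous liquid. Fluctuations of the order parameter are not treated.

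For $^3$He on Grafoil, the fits of Ref.~\cite{CS} give $\zeta=0.3$--$0.4$, and $m^*/m=1.5$ at a density of $0.021$ \AA$^{-2}$, where $\epsilon_F\approx1.04$ K. With the first-order relation $\bar F/F=2\zeta$, Eq.~(\ref{main}) yields $T_c\approx0.6$--$1.2$ mK at this density. This is only an extrapolation, because $F\approx0.3$ is not very small and $\zeta$ is model dependent. The quantity to measure is $F_1^a$. An enhanced mass does not by itself imply pairing: at order $g^2$, s-wave repulsion gives $F_1^a=-F_1^s$ and no p-wave attraction.

In conclusion, we have obtained the p-wave transition temperature of a dilute 2D Fermi gas without the Born approximation. The effective range, three-body collisions, s--p interference and the Kohn--Luttinger attraction all change $T_c$, but to the order considered they do so only through $F_1^s$ and $F_1^a$. When the p-wave amplitude is large compared with $g^2$, these two parameters determine both the exponent and the prefactor. In a fully polarized gas the effective mass is sufficient.

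\end{document}
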